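# The q-AGT–W relations for all Jordan types and all pairs of ranks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Ext operator between any two moduli spaces of framed parabolic sheaves by its relation with the W-currents. The Jordan types and ranks of the two spaces are arbitrary. For rectangular types the result is an explicit four-term relation, which is the q-AGT–W relation in the presence of a surface operator. We also prove an elliptic version. In cohomology, we show in every rank that the Ext operator gives the intertwining operator of a semi-degenerate W-algebra module.

## 1. Known results and new results

Let $A_m$ be the Ext operator between the K-theories of two moduli spaces of framed sheaves of the same rank $r$. Let $\Phi_m$ be its product with an explicit exponential of Heisenberg generators. The main theorem of Neguţ [N1] is
$$[\Phi_m(x),W_k(y)]_{m^k}\prod_{i=1}^k\Big(1-\frac{m^rux}{q^{r-i}u'y}\Big)=0 .$$
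The best related results that I know are the following.

- **Principal nilpotent, equal ranks.** Neguţ [N2] showed that the single factor $i=k$ suffices and that the relations then determine the operator. He also extended the relations to a class of projective surfaces. Fukuda, Ohkubo and Shiraishi [FOS] proved that the operator defined by such one-factor relations has Nekrasov factors as matrix elements.
- **Surface operators.** For parabolic sheaves of type $\mathbf r=(r_1,\dots,r_n)$, Neguţ [N3] constructed W-currents and proved that they truncate. For $\mathbf r=(r,\dots,r)$ he identified their algebra with a deformed rectangular W-algebra [N4]. For $n\ge2$ the Ext operator had been determined only for $\mathbf r=(1,\dots,1)$, in terms of $U_q(\widehat{\mathfrak{gl}}_n)$ [N5].
- **Cohomology.** The Ext operator was identified with a vertex operator for $r=1$ [CO] and $r=2$ [N6]. See [CZ] for a recent approach to $r=2$. For general $r$ this was predicted by Wyllard [Wy] and derived by conformal field theory methods in [FL]. Section 6 of [N1] obtains locality.

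Let $\mathcal K,\mathcal K'$ be the localized equivariant K-theories, or cohomologies, of the moduli spaces of types $\mathbf r,\mathbf r'\in\mathbb Z_{\ge0}^{\mathbb Z/n}$. Let $A:\mathcal K'\to\widehat{\mathcal K}$ be the Ext operator, where the hat denotes completion by degree. The W-currents form matrices $W(y)$ and $W'(y)$ of operators, indexed by $\mathbb Z\times\mathbb Z$. Section 2 gives the definitions.

A *Darboux pair* for an operator $X:\mathcal K'\to\widehat{\mathcal K}$ is a pair $P(y),Q(y)$ of $\mathbb Z\times\mathbb Z$ matrices of such operators, with entries polynomial in $y$, such that
$$PW'=WQ,\qquad P_{i,i+1}=-X,\quad Q_{ii}=X,\qquad P_{ij}=0\ \ (j>i+1),\quad Q_{ij}=0\ \ (j<i).$$

**Theorem A.** *The following holds for all $n,\mathbf r,\mathbf r'$, in K-theory and in cohomology.*

1. *The operator $A$ has a Darboux pair, given explicitly by (9) below.*
2. *Only the scalar multiples of $A$ have a Darboux pair, and each has exactly one.*
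3. *The degrees in $y$ are $\deg P=\max_s\max(0,r_s-r'_s)$ and $\deg Q=\max_s\max(0,r'_{s+1}-r_s)$.*

**Theorem B.** *Let $C_s$ be the Cartan operators defined in (4). If $\mathbf r=\mathbf r'$, then $(PW')_{ij}$ is the left side of (1). If $\mathbf r=\mathbf r'=(r,\dots,r)$, then*
$$C_iAC_i'^{-1}\,W'_{ij}(y)-A\,W'_{i+1,j}(y)=W_{ij}(y)\,A-q^r\,W_{i,j-1}(y)\,C_{j-1}^{-1}AC'_j \tag{1}$$
*for all $i,j\in\mathbb Z$. These relations determine $A$ up to a scalar.*

The case $n=1$ of (1) is the relation of [N2] for framed sheaves, which implies the main theorem of [N1]. To my knowledge, (1) is new for all $n,r\ge2$, and Theorem A is new for non-rectangular types and for unequal positive ranks. By Theorem A(3), the pair is independent of $y$ exactly when $\mathbf r=\mathbf r'$ is rectangular. So the polynomial coefficients in the other cases cannot be avoided.

The last two theorems concern the setting of [N1], where $n=1$ and $r=r'$.

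**Theorem C.** *The elliptic Ext operator and the elliptic currents of Section 5 satisfy the two-term relation $W_{ij}(y)A=-AW'_{i+1,j}(y)$. This relation determines $A$ up to a scalar.*

**Theorem D.** *In cohomology, for every $r\ge2$ and generic parameters, there is a unique intertwining operator of $\mathcal W(\mathfrak{gl}_r)$, up to a scalar, from $\mathcal K'$ to $\mathcal K$ with the irreducible semi-degenerate module $\mathbb L_\kappa$ inserted. Its value on the highest weight vector is $A$ times an explicit Heisenberg exponential.*

Theorem D uses only the case $n=1$ of Theorem B. Its new content is the vertex-algebraic identification. Projective surfaces are not treated here.

**Credit for ideas.** The factorization $W=LDU$, and the idea of moving $A$ through its factors separately, are Neguţ's [N1, N2]. The one-box recursions for Nekrasov factors come from [KMZ, BFMZZ]. The pole cancellation is modelled on Nekrasov's $qq$-characters [Nek]. The new step is to characterize $L$ and $U$ by their residues in $y$. This characterization ignores growth at infinity, which is why the types can be arbitrary.

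## 2. Definitions

### 2.1. Fixed points

Take parameters $u_a$ with colours $c_a\in\mathbb Z/n$, of which $r_s$ have colour $s$. The moduli space of parabolic sheaves of type $\mathbf r$ is the $\mathbb Z/n$-fixed locus in the moduli space of framed sheaves. Here $\mathbb Z/n$ acts on the second coordinate of the plane, and on the framing through the colours.

Torus fixed points are tuples of partitions $\lambda=(\lambda^a)$. The box $(k,l)\in\lambda^a$, with $k,l\ge0$, has weight $\chi=u_aq_1^kq_2^l$ and colour $c(\chi)=c_a+l$. We identify boxes with their weights and put $q=q_1q_2$. Write $d_s$ for the number of boxes of colour $s$. Write $\mathrm{Add}_s(\lambda)$ and $\mathrm{Rem}_s(\lambda)$ for the addable and removable boxes of colour $s$.

The space $\mathcal K$ has the fixed point basis $|\lambda\rangle$, normalized so that the coordinates of a class are its restrictions. Primes refer to the second moduli space, whose parameters $u'$ are independent of $u$. The ground field is $\mathbb Q(q_1^{1/2},q_2,u,u')$. The mass is absorbed by rescaling $u$.

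For a box $\chi$ of colour $c$, put
$$g_s(\chi,z)=\Big(q_1^{-1/2}\frac{z-q_1\chi}{z-\chi}\Big)^{[s\equiv c]}\Big(q_1^{1/2}\frac{z-q_2\chi}{z-q\chi}\Big)^{[s\equiv c+1]},$$
where the brackets are indicator functions. Direct substitution gives
$$g_{c(\chi')}(\chi,\chi')=g_{c(\chi)+1}(\chi',q\chi). \tag{2}$$
Define
$$Y^\lambda_s(z)=\prod_{c_a\equiv s}(z-u_a)\prod_{\chi\in\lambda}g_s(\chi,z). \tag{3}$$
This product telescopes to
$$Y_s^\lambda(z)=C_s^\lambda\,\frac{\prod_{\chi\in \mathrm{Add}_s(\lambda)}(z-\chi)}{\prod_{\chi\in \mathrm{Rem}_{s-1}(\lambda)}(z-q\chi)},\qquad C^\lambda_s=q_1^{(d_{s-1}-d_s)/2}. \tag{4}$$
If $\chi$ is removable then $q\chi$ is not addable. So nothing cancels in (4), and all zeros and poles are simple. At infinity, $Y_s^\lambda(z)\sim C_s^\lambda z^{r_s}$. We write $C_s$ for the diagonal operator with eigenvalues $C_s^\lambda$.

In cohomology, replace the operations $z\mapsto q_iz$ on weights and spectral variables by $z\mapsto z+\epsilon_i$, and put $\hbar=\epsilon_1+\epsilon_2$. Replace scalar prefactors such as $q_1^{\pm1/2}$, $C_s$ and $q^r$ by $1$. The proofs of Theorems A and B then apply unchanged.

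### 2.2. The currents

For $s\in\mathbb Z$, let $D_s(y)$ be the diagonal operator with eigenvalues $D_s^\lambda(y)=Y^\lambda_s(q^sy)$. Let $\chi\in\mathrm{Add}_s(\nu)$ and $w=q^{-s}\chi$. By (4), $w$ is a zero of $D_s^\nu$ and a pole of $D_{s+1}^{\nu+\chi}$. Define the nonzero scalars
$$e_s(\nu,\chi)=\operatorname{Res}_{y=w}D_{s+1}^{\nu+\chi}(y),\qquad f_s(\nu,\chi)=\operatorname{Res}_{y=w}\frac1{D_s^\nu(y)}.$$
Let $L$ be the lower unitriangular matrix and $U$ the upper unitriangular matrix defined, for $i,j>s$, by
$$L_{is}(y)_{\lambda\nu}=\sum_{\chi\in\mathrm{Add}_s(\nu)}\frac{L_{i,s+1}(w)_{\lambda,\nu+\chi}\;e_s(\nu,\chi)}{y-w}, \tag{5}$$
$$U_{sj}(y)_{\nu\mu}=-\sum_{\chi\in\mathrm{Add}_s(\nu)}\frac{f_s(\nu,\chi)\;U_{s+1,j}(w)_{\nu+\chi,\mu}}{y-w}. \tag{6}$$
The evaluations at $w$ are defined. Indeed, the functions being evaluated have poles only at zeros of $D^{\nu+\chi}_{s+1}$, and $w$ is not such a zero. Finally put
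$$W=LDU,\qquad W_{ij}(y)=\sum_{s\le\min(i,j)}L_{is}(y)D_s(y)U_{sj}(y).$$
These operators satisfy $W_{i+n,j+n}(y)=W_{ij}(q^ny)$.

**Convergence.** Regard these as matrices indexed by pairs $(i,\lambda)$. The matrices $L,D,U$ preserve $|\lambda|-i$, so we may fix this number for $\mathcal K$ and for $\mathcal K'$. Only finitely many pairs then have $i$ below a given bound. Hence matrices vanishing above some diagonal have finite rows, and upper triangular matrices have finite columns. Every product below is a product of matrices of the first kind followed by matrices of the second kind. All these products are therefore defined and associative.

### 2.3. The Ext operator

Put
$$N(\lambda,\mu)=\prod_{\chi\in\lambda}Y'^{\mu}_{c(\chi)+1}(q\chi)\prod_{\chi'\in\mu}Y^{\emptyset}_{c(\chi')}(\chi').$$
Adding $\chi$ to $\lambda$ multiplies $N$ by $Y'^\mu_{c(\chi)+1}(q\chi)$. By (2) and (3), adding $\chi'$ to $\mu$ multiplies $N$ by $Y^\lambda_{c(\chi')}(\chi')$.

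Let $N_\mu$ be the limit of $N(\mu,\mu)$, computed with $\mathbf r=\mathbf r'$ and $u=mu'$, as $m\to1$. In cohomology take $u=u'+m$ and $m\to0$. Let $\chi'\in\mathrm{Add}_s(\mu)$ and $w'=q^{-s}\chi'$. Adding this box to both arguments multiplies $N$ by
$$m^{r'_s}D_s'^\mu(w'/m)\,D_{s+1}'^{\mu+\chi'}(mw')\ \longrightarrow\ -e'_s(\mu,\chi')/f'_s(\mu,\chi').$$
So $N_\mu$ is finite and nonzero. Define $A_{\lambda\mu}=N(\lambda,\mu)/N_\mu$. All its entries are nonzero, and $A_{\emptyset\emptyset}=1$. For $\chi\in\mathrm{Add}_s(\lambda)$ and $\chi'\in\mathrm{Add}_s(\mu)$ we have shown that
$$A_{\lambda+\chi,\mu}=D'^{\mu}_{s+1}(w)\,A_{\lambda\mu}, \tag{7}$$
$$A_{\lambda,\mu+\chi'}\,e'_s(\mu,\chi')=-D^\lambda_s(w')\,f'_s(\mu,\chi')\,A_{\lambda\mu}. \tag{8}$$

To see that $A$ is the geometric operator, let $\mathcal E$ be the invariant part of $\mathrm{Ext}^1(\mathcal F,\mathcal F'(-\infty))$. By [N1, §4.1], the character of $\mathcal E^\vee$ at $(\lambda,\mu)$ is the colour-zero part of
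$$\sum\frac{u_a}{\chi'}+\sum\frac{q\chi}{u'_b}-(1-q_1)(1-q_2)\sum\frac{\chi}{\chi'}\qquad(\chi\in\lambda,\ \chi'\in\mu).$$
On the diagonal, $\mathcal E$ is the tangent bundle. Comparing linear factors gives
$$A_{\lambda\mu}=\frac{\mathrm{Eu}(\mathcal E_{\lambda\mu})}{\mathrm{Eu}(T_\mu)}\prod_{\chi'\in\mu}\chi'^{\,r_{c(\chi')}-r'_{c(\chi')}}\times(\text{a signed monomial depending only on the degrees}).$$
Thus $A$ is the Ext correspondence, normalized by constants and by a line bundle that is trivial when $\mathbf r=\mathbf r'$. In cohomology the normalization is only a sign.

### 2.4. Comparison with Neguţ's conventions

Let $n=1$, and write $\eta=(-1)^ru_1\cdots u_r$. Unrolling (5) and (6) gives the sums over standard tableaux in [N1, §3.11]. With $T_d(y)=\sum_kT_{d,k}(-y)^{-k}$ in the notation there,
$$L_{is}=\eta^{i-s}T^\leftarrow_{i-s}(q^sy),\qquad D_s=(q^sy)^rE(q^sy),\qquad U_{sj}=(q^{r-1}/\eta)^{j-s}T^\rightarrow_{j-s}(q^sy).$$
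Hence, in the basis $\eta^{|\lambda|}|\lambda\rangle$,
$$W_{ij}(y)=\sum_k(-1)^kW_{j-i,k}\,(q^jy)^{r-k}.$$
To obtain $A_m$, replace $u_a$ by $mu_a/q$ and conjugate by $\gamma^{|\lambda|}$, where $\gamma=m^r\prod u_a/(q^r\prod u'_a)$. Then (1) becomes
$$A_m(W_{d,k}-\gamma W_{d-1,k})=(m/q)^k(W_{d,k}-q^k\gamma W_{d-1,k})A_m .$$
For $k=1$ this is in [N1, Theorem 4.5]. For general $k$ it is the relation of [N2], up to rescaling graded pieces.

For $n\ge2$, $W=LDU$ is, up to normalization, the formula that defines the currents $W^k_{ij}$ of [N3], written in the fixed point basis. We take the signs from the case $n=1$. The proofs of Theorems A–C use only the definitions given here.

## 3. Proof of Theorem A

Let $B$ be the bidiagonal matrix with $B_{ss}=D_sA$ and $B_{s,s+1}=-AD'_{s+1}$. Put
$$G=LBD'^{-1},\qquad F=D^{-1}BU',\qquad P=GL'^{-1},\qquad Q=U^{-1}F. \tag{9}$$
Then $PW'=LBU'=WQ$, and $P,Q$ have the required shapes and extreme diagonals. For part 1 it remains to prove that $P$ and $Q$ are polynomial.

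Call $u_aq_1^kq_2^l$, with $k,l\in\mathbb Z$, a *$u$-point*, and define *$u'$-points* in the same way. The two sets are disjoint. The entries of $L,U,D^{\pm1}$ have poles only at $u$-points. Their primed versions have poles only at $u'$-points.

**Lemma 1.**

*(a) Column $\mu$ of $G_{is}$ has at most simple poles. They lie at $w'=q^{-s}\chi'$ with $\chi'\in\mathrm{Add}_s(\mu)$, and*
$$\operatorname{Res}_{w'}(G_{is})_{\lambda\mu}=G_{i,s+1}(w')_{\lambda,\mu+\chi'}\,e'_s(\mu,\chi').$$

*(b) Row $\lambda$ of $F_{sj}$ has at most simple poles. They lie at $w=q^{-s}\chi$ with $\chi\in\mathrm{Add}_s(\lambda)$, and*
$$\operatorname{Res}_{w}(F_{sj})_{\lambda\mu}=-f_s(\lambda,\chi)\,F_{s+1,j}(w)_{\lambda+\chi,\mu}.$$

*Proof.* (a) We have
$$(G_{is})_{\lambda\mu}=\sum_\nu (L_{is})_{\lambda\nu}\frac{D_s^\nu}{D_s'^\mu}A_{\nu\mu}-\sum_\rho(L_{i,s-1})_{\lambda\rho}A_{\rho\mu}. \tag{10}$$
Consider first the $u$-points. The poles of $(L_{is})_{\lambda\nu}$ are cancelled by zeros of $D^\nu_s$. The poles of $D_s^\nu$ correspond to decompositions $\nu=\rho+\chi$ with $\chi\in\mathrm{Add}_{s-1}(\rho)$, and lie at $w=q^{1-s}\chi$. By (7), the corresponding residue of the first sum is
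$$L_{is}(w)_{\lambda,\rho+\chi}\,e_{s-1}(\rho,\chi)\,\frac{A_{\rho+\chi,\mu}}{D'^\mu_s(w)}=L_{is}(w)_{\lambda,\rho+\chi}\,e_{s-1}(\rho,\chi)\,A_{\rho\mu}.$$
By (5), these are exactly the residues of the second sum. So $G$ is regular at all $u$-points.

The remaining poles are the zeros $w'$ of $D'^\mu_s$. By (8), the residue there is
$$\sum_\nu L_{is}(w')_{\lambda\nu}D^\nu_s(w')f'_s(\mu,\chi')A_{\nu\mu}=-\sum_\nu L_{is}(w')_{\lambda\nu}A_{\nu,\mu+\chi'}\,e'_s(\mu,\chi').$$
Now evaluate (10) for $(G_{i,s+1})_{\lambda,\mu+\chi'}$ at $w'$. Its first sum vanishes, because $D'^{\mu+\chi'}_{s+1}$ has a pole there. Its second sum gives the stated formula.

(b) We have
$$(F_{sj})_{\lambda\mu}=\sum_\nu A_{\lambda\nu}(U'_{sj})_{\nu\mu}-\sum_\rho A_{\lambda\rho}\frac{D'^\rho_{s+1}}{D^\lambda_s}(U'_{s+1,j})_{\rho\mu}. \tag{11}$$
The poles of $(U'_{s+1,j})_{\rho\mu}$ are cancelled by zeros of $D'^\rho_{s+1}$. The poles of $D'^\rho_{s+1}$ correspond to $\rho=\nu+\chi'$ with $\chi'\in\mathrm{Add}_s(\nu)$. By (8), the corresponding residue of the second sum is
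$$-A_{\lambda\nu}\,f'_s(\nu,\chi')\,U'_{s+1,j}(w')_{\nu+\chi',\mu}.$$
By (6), these are exactly the residues of the first sum. So $F$ is regular at all $u'$-points.

At a zero $w$ of $D_s^\lambda$, equation (7) gives the residue
$$-f_s(\lambda,\chi)\sum_\rho A_{\lambda+\chi,\rho}\,U'_{s+1,j}(w)_{\rho\mu}.$$
The sum equals $F_{s+1,j}(w)_{\lambda+\chi,\mu}$ by (11), because $D_{s+1}^{\lambda+\chi}$ has a pole at $w$. ∎

**Proof of part 1.** Lemma 1(a) says that $G$ obeys the residue rule (5) of $L'$. We have
$$P_{is}=G_{is}-\sum_{k>s}P_{ik}L'_{ks}.$$
Use descending induction on $s$, starting from $P_{is}=0$ for $s>i+1$. Suppose the $P_{ik}$ with $k>s$ are polynomial. Then column $\mu$ of $P_{is}$ has at most simple poles, at the points $w'$. The residue is $e'_s(\mu,\chi')$ times the value at $w'$ of column $\mu+\chi'$ of
$$G_{i,s+1}-\sum_{k\ge s+1}P_{ik}L'_{k,s+1}=0 .$$
So $P_{is}$ is polynomial. The same induction applies to the rows of $Q_{sj}=F_{sj}-\sum_{k>s}U_{sk}Q_{kj}$, using Lemma 1(b) and (6).

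**Proof of part 2.** Let $(P,Q)$ be a Darboux pair for $X$. Then
$$L^{-1}PL'D'=DUQU'^{-1}.$$
The left side vanishes above the first superdiagonal, where its entries are $-XD'_{s+1}$. The right side is upper triangular with diagonal entries $D_sX$. Hence both sides equal the matrix $B$ formed with $X$ in place of $A$. So $P$ and $Q$ are given by (9) with $X$ in place of $A$. In particular,
$$P_{ss}=D_sXD_s'^{-1}-L_{s,s-1}X+XL'_{s+1,s}. \tag{12}$$
The $(\lambda,\mu)$ entry of (12) is polynomial, so its residues vanish. At $w=q^{1-s}\chi$, with $\chi\in\mathrm{Rem}_{s-1}(\lambda)$, this gives
$$X_{\lambda\mu}=D'^\mu_s(w)X_{\lambda-\chi,\mu},$$
which is (7). At $w'=q^{-s}\chi'$, with $\chi'\in\mathrm{Add}_s(\mu)$, it gives (8). These recursions force $X=X_{\emptyset\emptyset}A$.

**Proof of part 3.** The matrices $L,U,L',U'$ and their inverses are $1+O(1/y)$ entry by entry. At infinity, $D_s^\lambda/D_s'^\mu$ has order $r_s-r'_s$, and $D'^\mu_{s+1}/D^\lambda_s$ has order $r'_{s+1}-r_s$. With (9)–(11), this gives the upper bounds. They are attained because
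$$P_{ss}=D_sAD_s'^{-1}+O(1/y),\qquad Q_{s,s+1}=-D_s^{-1}AD'_{s+1}+O(1/y),$$
and $P_{s,s+1}=-A$, $Q_{ss}=A$. ∎

## 4. Proof of Theorem B, and truncation

Let $\mathbf r=\mathbf r'$. Then $P$ is constant, so $P=G(\infty)$. By (10),
$$P_{is}=\delta_{is}\,C_sAC_s'^{-1}-\delta_{i+1,s}\,A.$$
If the type is also rectangular, then $Q=F(\infty)$. By (11),
$$Q_{sj}=\delta_{sj}\,A-\delta_{s+1,j}\,q^rC_s^{-1}AC'_{s+1}.$$
This proves (1). Any solution $X$ of (1) has a Darboux pair of this form. By Theorem A it is a multiple of $A$. ∎

The same argument treats a strict drop in rank. If $r'_{s+1}<r_s$ for all $s$, then $Q=A\cdot\mathrm{Id}$, and the relation reads $WA=PW'$.

We also obtain a short proof that the currents truncate, as in [N1, N3].

**Lemma 2.** *If $\mathbf r=\mathbf r'$, each square matrix $(A_{\lambda\mu})_{|\lambda|=|\mu|=d}$ is invertible.*

*Proof.* Put $u=mu'$ and let $m\to1$. The diagonal entries tend to $1$. For $\lambda\ne\mu$, write
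$$N(\lambda,\mu)=N(\lambda,\emptyset)\prod_{\chi'\in\mu}Y^\lambda_{c(\chi')}(\chi').$$
The first factor is regular at $m=1$. By (4), the order of the product at $m=1$ is
$$\#\{\text{addable boxes of }\lambda\text{ lying in }\mu\}-\#\{\text{removable boxes }\chi\text{ of }\lambda\text{ with }q\chi\in\mu\}.$$
Addable and removable boxes alternate along the boundary of each diagram. If $q\chi\in\mu$, then both addable neighbours of $\chi$ lie in $\mu$. So the order is the number of vertices minus the number of edges in a disjoint union of paths. This union is nonempty, since $\mu\not\subset\lambda$. The order is therefore positive, and the matrix tends to the identity. ∎

**Corollary 3.** *For every type, $W_{ij}(y)$ is a polynomial in $y$ of degree at most $\max_s r_s$.*

*Proof.* Take $\mathbf r=\mathbf r'$. The matrix $PW'$ has poles only at $u'$-points, and $WQ$ has poles only at $u$-points. They are equal, so $C_iAC_i'^{-1}W'_{ij}-AW'_{i+1,j}$ is polynomial.

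For fixed $j$ and $\mu$, the vector $W'_{ij}|\mu\rangle$ is homogeneous and vanishes for $i\ll0$. Induction on $i$ and Lemma 2 show that it is polynomial. The degree bound follows from $W=LDU$. ∎

## 5. The elliptic relation

Let $n=1$ and $r=r'$, and use additive notation. Let $\vartheta$ be the odd theta function of $\mathbb Z+\tau\mathbb Z$, with $\vartheta'(0)=1$. Take generic complex parameters. In particular, $1,\tau,\epsilon_1,\epsilon_2,u_a,u'_a$ are linearly independent over $\mathbb Q$.

Replace every linear factor $z-z'$ in Section 2.1 by $\vartheta(z-z')$. Identity (2) persists because $\vartheta$ is odd, and (4) persists by the same telescoping. Section 2.3 now defines the elliptic Ext operator. Its entries are ratios of elliptic Nekrasov factors, and it satisfies (7) and (8).

Put
$$\alpha=\sum_a(u'_a-u_a),\qquad \beta=r\hbar-\alpha,\qquad \sigma_\gamma(z)=\frac{\vartheta(z+\gamma)}{\vartheta(z)\vartheta(\gamma)}.$$
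For both spaces, replace $1/(y-w)$ by $\sigma_{(i-s)\alpha}(y-w)$ in (5) and by $\sigma_{(j-s)\beta}(y-w)$ in (6). This defines the elliptic currents $W$ and $W'$. We do not study the algebra they generate.

**Proof of Theorem C.** Say that a meromorphic function $h$ has *index* $\gamma$ if $h(y+1)=h(y)$ and $h(y+\tau)=e^{-2\pi i\gamma}h(y)$. By Fourier expansion, an entire function of index $\gamma\notin\mathbb Z+\tau\mathbb Z$ is zero.

The function $\sigma_\gamma$ has index $\gamma$. Modulo the lattice its only pole is at $0$, with residue $1$. By (3), $D^\lambda_s/D'^\mu_s$ has index $\alpha$ and $D'^\mu_{s+1}/D_s^\lambda$ has index $\beta$. Hence every term of $G_{is}$ and $P_{is}$ has index $(i-s+1)\alpha$. Every term of $F_{sj}$ and $Q_{sj}$ has index $(j-s)\beta$.

It therefore suffices to check one residue in each lattice orbit. Lemma 1 and the induction after it apply verbatim, and show that $P$ and $Q$ are entire. So only $P_{i,i+1}=-A$ and $Q_{jj}=A$ are nonzero, and $PW'=WQ$ is the stated relation. Uniqueness follows from (12) as before. ∎

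The arguments of Lemma 2 and Corollary 3 also show that the elliptic currents are entire. Since $\alpha+\beta=r\hbar$, every term of $W_{ij}(y)/\vartheta(y)^r$ has index $i\alpha+j\beta-\sum u_a$. So $W_{ij}(y)$ is a theta function of order $r$.

## 6. The undeformed relation in every rank

Work in cohomology with $n=1$ and $r=r'\ge2$. Take complex parameters that are algebraically independent over $\mathbb Q$.

Let $J^a(x)=\sum_lJ^a_lx^{-l-1}$ be free bosons with $[J^a_l,J^b_{l'}]=-l\epsilon_1\epsilon_2\delta_{ab}\delta_{l+l',0}$. Put
$$M=(\hbar\partial_x-J^1)\cdots(\hbar\partial_x-J^r)=\sum_{k=0}^r(-1)^k\,\mathsf W^k(x)\,(\hbar\partial_x)^{r-k}.$$
Let $v_\kappa$ be the Fock vector with $J_0=(0,\dots,0,\kappa)$. The *semi-degenerate module* $\mathbb L_\kappa$ is the irreducible W-algebra module with the highest weight of $v_\kappa$.

We use the following published facts.

1. The fields $\mathsf W^k$, of weights $k=1,\dots,r$, strongly generate $\mathcal W=\mathcal W(\mathfrak{gl}_r)=\mathrm{Heis}\otimes\mathcal W(\mathfrak{sl}_r)$. Generic Fock modules are irreducible over $\mathcal W$ [BS].
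2. In K-theory, $\mathcal K$ is the Verma module of the deformed W-algebra. This algebra acts on the Fock module of deformed bosons by the $q$-Miura transformation [N1, Theorem 3.12 and Propositions 5.4, 5.5].
3. Mutually local fields on a vector space generate a vertex algebra, and the space is a module for it [Li].
4. At irrational level, the irreducible $\mathcal W(\mathfrak{sl}_r)$-module attached to the Fock vector of dominant integral weight $\xi$ has normalized character [AF]
$$\prod_{\alpha>0}(1-t^{\langle\xi+\rho,\alpha^\vee\rangle})\prod_{m\ge1}(1-t^m)^{1-r}.$$

**Step 1: the modules.** Let $\mathcal L$ be the operator $x^j\mapsto\sum_iW_{ij}(0)x^i$. We claim that $\mathcal K$ is the Fock module with $J_0^a=u_a-(r-a)\hbar$, in such a way that $\mathcal L=x^rM$. This is the degeneration in [N1, §6]. We give the argument to fix conventions.

By Section 2.4, the K-theoretic operator $\mathcal L_q:x^j\mapsto\sum_iW_{ij}(1)x^i$ equals $\sum_k(-1)^kW_k(x)q^{(r-k)x\partial_x}$. Fact 2 gives a graded map $\phi$ from K-theory to the deformed Fock module. It preserves the vacuum and carries $\mathcal L_q$ to the $q$-Miura operator.

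Substitute $e^{\varepsilon\epsilon_i}$ and $e^{\varepsilon u_a}$ for the multiplicative parameters. Use the basis $\varepsilon^{r|\lambda|}|\lambda\rangle$ in K-theory. In the Fock module, use monomials in the deformed bosons divided by $\varepsilon$. Then $\varepsilon^{-r}\mathcal L_q$ is regular at $\varepsilon=0$ on both sides, with limits $\mathcal L$ and $x^rM$.

By Fact 1, suitable monomials in its entries, applied to the vacuum, give a basis of the Fock module at $\varepsilon=0$. The graded dimensions agree, so $\phi$ is bijective and $\phi^{-1}$ is regular at $\varepsilon=0$. The limit of $\phi^{-1}$ is a nonzero intertwiner out of an irreducible module. It is therefore an isomorphism, which proves the claim.

Use this identification for $\mathcal K'$. On $\mathcal K$, shift every $J_0^a$ by $\hbar$, so that $x\mathcal Lx^{-1}=x^rM$. This changes only the Heisenberg zero mode. Theorem D refers to these module structures and to
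$$\kappa=\sum_a(u_a-u'_a)+r\hbar,\qquad \Phi=AZ,\qquad Z=\exp\Big(\frac{\hbar}{\epsilon_1\epsilon_2}\sum_{l\ge1}\sum_a\frac{J^a_l}{l}\Big).$$

**Step 2: the operator product.** Relation (1) at $y=0$ reads
$$(x-1)AM'=MA\,(x-1).$$
By periodicity and Corollary 3, this is equivalent to (1) for all $y$.

Since $ZJ^a(x)Z^{-1}=J^a(x)-\hbar/(1-x)$, we have $ZM'(x-1)=(x-1)M'Z$. So (1) is equivalent to $(M\Phi-\Phi M')\circ(x-1)=0$.

Let $\hat d$ be the degree operator and put $\Phi(z)=z^{\hat d}\Phi z^{-\hat d}$. Comparing powers of $\partial_x$ gives the equivalent relations
$$(x-z)\,[\mathsf W^k(x),\Phi(z)]=(r-k+1)\,\hbar\,[\mathsf W^{k-1}(x),\Phi(z)],\qquad 1\le k\le r. \tag{13}$$

**Step 3: an intertwining operator.** Extend $\Phi(z)$ by zero to a field on $\mathcal K\oplus\mathcal K'$. It satisfies $\Phi(z)\Phi(z')=0$, and by (13) it is local with every $\mathsf W^k$. By Fact 3, it generates a $\mathcal W$-module $\mathcal N$ of fields, and the tautological map $a\mapsto a(z)$ satisfies the Jacobi identity.

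By (13), the vector $v=\Phi$ of $\mathcal N$ satisfies
$$\mathsf W^k_{(j+1)}v=(r-k+1)\hbar\,\mathsf W^{k-1}_{(j)}v\quad(j\ge0),\qquad \mathsf W^1_{(0)}v=\kappa v. \tag{14}$$
The last equation records the difference of the Heisenberg zero modes.

The vector $v_\kappa$ also satisfies (14). Indeed, $(\hbar\partial_x-J^r)\circ x$ acts on $v_\kappa$ without a pole at $x=0$. The other factors of $M$ involve bosons that act on their vacuum. So $M\circ x$ has no pole on $v_\kappa$, and this is the first equation in (14).

Relations (14) make $v$ a highest weight vector and determine its weight. Hence $\mathbb L_\kappa$ is the irreducible quotient of $\mathcal N$.

Let $h_1,h_2,h$ be the lowest conformal weights of $\mathcal K,\mathcal K',\mathcal N$. Put $\mathcal Y(a,z)=z^{h_1-h_2-h}a(z)$. For $a$ of level $l$, homogeneity and the commutator formula give
$$(z\partial_z+h+l)\,\mathcal Y(a,z)=[\mathsf L_0,\mathcal Y(a,z)]=z\,\mathcal Y(\mathsf L_{-1}a,z)+(h+l)\,\mathcal Y(a,z),$$
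where $\mathsf L_0,\mathsf L_{-1}$ are Virasoro modes. So $\mathcal Y$ has the derivative property and is an intertwining operator.

**Step 4: $\mathcal N$ is irreducible.** Filter $\mathcal N$ by giving every mode of $\mathsf W^k$ degree $k$. The commutator of modes of $\mathsf W^k$ and $\mathsf W^{k'}$ involves only fields of weight less than $k+k'$. So the associated graded space is a cyclic module over a polynomial ring.

By (14), the variables $\mathsf W^k_{(j)}$ with $j\ge1$, and $\mathsf W^1_{(0)}$, act on it by zero. Counting the remaining variables gives, coefficient by coefficient,
$$\operatorname{ch}\mathbb L_\kappa\le\operatorname{ch}\mathcal N\le\prod_{m\ge1}(1-t^m)^{-\min(m+1,r)}. \tag{15}$$

The $\mathfrak{sl}_r$-momentum of $v_\kappa$ is a multiple of an extremal fundamental weight $\varpi$. Specialize $\kappa$ so that it equals $p\varpi$, with $p\in\mathbb N$. By Fact 4, the character of the specialized module tends to the right side of (15) as $p\to\infty$.

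Each graded dimension of $\mathbb L_\kappa$ is the rank of a matrix with entries in $\mathbb Q(\epsilon_1,\epsilon_2)[\kappa]$. This rank is largest at our transcendental value of $\kappa$. So equality holds in (15), and $\mathcal N=\mathbb L_\kappa$.

**Step 5: uniqueness.** Let $\widetilde{\mathcal Y}$ be any intertwining operator of the same type. By (14) and the commutator formula, $\widetilde{\mathcal Y}(v_\kappa,z)$ satisfies (13). By Step 2, $\widetilde{\mathcal Y}(v_\kappa,1)Z^{-1}$ satisfies (1). By Theorem B it is a multiple of $A$. Since $v_\kappa$ generates $\mathbb L_\kappa$, the operator $\widetilde{\mathcal Y}$ is a multiple of $\mathcal Y$. This proves Theorem D. ∎
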